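# The phase diagram of the non-rigid O(n) loop model on random maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $O(n)$ loop model on bipartite planar maps beyond its exactly solved cases. For all symmetric weights on faces of bounded degree, we prove that the partition function has one of four asymptotic behaviors: subcritical, generic critical, dense or dilute. We then determine the phase diagram, for all $n>0$, when loops cross squares and may go straight (weight $h_1>0$) or turn (weight $h_2$). Borot, Bouttier and Guitter predicted a dense line ending at a dilute point for all $0<n<2$. We show that this holds below a threshold $n_c(h_1/h_2)\in(1,2]$, and that neither phase exists above it. The threshold equals $2$ when $h_1\ge h_2/2$ and tends to $1$ as $h_1/h_2\to0$. The prediction is therefore true in the isotropic model, but false in general.

## 1. Introduction and main results

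### 1.1. General introduction

A planar map decorated with loops can be cut along its outermost loops. The part attached to the boundary, called the gasket, is a map without loops whose face weights obey a fixed point condition. This decomposition is due to Borot, Bouttier and Guitter [1]. It relates the critical points of the $O(n)$ model to the maps with large faces of Le Gall and Miermont [2]. The universality class is read from the partition function $F_p$ with a boundary of length $2p$, as $p\to\infty$.

The main model of [1] lives on quadrangulations. An empty square has weight $g$, a square crossed straight has weight $h_1$, and a square where a loop turns has weight $h_2$. Only the rigid case $h_2=0$ was solved there. For general weights, the possible exponents were derived from an assumed form of the asymptotics. The phase diagram was conjectured [1, Section 5.3]: for every $0<n<2$ and every ratio $h_1/h_2$, the critical line should consist of a dense arc, a dilute point and a generic arc. We remove the assumption and settle the conjecture.

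### 1.2. Previously solved cases

Loops crossing triangles were treated by matrix integrals [3,4]. For $n>2$, that model has tree-like critical points [4,5]. Loops with a bending energy, and the case $h_1=0$, were solved in [6]; see also [7].

Budd, with an appendix by Chen [8], proved the phase diagram of the rigid model for $0<n<2$, with empty faces of bounded degree. This is the closest earlier result. The rigid model at $n=2$ is studied in [9,10], and fully packed triangulations in [11]. Tree phases of rigid loops on stuffed maps are described in [12].

All these works rely on a ring generating function with a single pole. When $h_1h_2>0$ there are two poles [6, Section 2.4]. To our knowledge, even the existence of a dense or dilute point was open in that case.

### 1.3. Overview of the paper

We use the general model of [1, Section 7.3]. A configuration is a rooted bipartite planar map with an external face of degree $2p$, together with disjoint loops on the dual map that avoid this face. The weights are:

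- $u>0$ per vertex and $n>0$ per loop;
- $g^{(m)}$ per unvisited inner face of degree $2m$;
- $h^{(i,j)}$ per visited face with $i$ edges on the outer contour of its loop and $j$ edges on the inner contour ($i+j$ even).

The face weights are non-negative and finitely many are nonzero. We assume that
$$P(x,y)=\sum_{i,j}h^{(i,j)}x^iy^j$$
is symmetric and non-constant, with $P(0,0)<1$. Let $F_p$ be the total weight, with $F_0=u$. The model is *well-defined* if all $F_p$ are finite. Set $d=2$ if $P$ is even in $y$, and $d=1$ otherwise. When $dn\le2$, write $dn=2\cos\pi b$ with $0\le b<1/2$.

• **Classification theorem.** *If the model is well-defined, then $F_p\sim\mathrm{const}\cdot\gamma^{2p}\,\epsilon_p$ for some $\gamma>0$, a positive constant, and one of the following cases.*

| phase | condition | $\epsilon_p$ |
|---|---|---|
| subcritical | $P(\gamma,\gamma)<1$ | $p^{-3/2}$ |
| generic | $P(\gamma,\gamma)<1$ | $p^{-5/2}$ |
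| dense | $P(\gamma,\gamma)=1$, $dn\le2$ | $p^{-2+b}$, or $p^{-2}\log p$ if $dn=2$ |
| dilute | $P(\gamma,\gamma)=1$, $dn\le2$ | $p^{-2-b}$ |

For the phase diagram we let the loops visit squares only:
$$P=h_1xy+h_2(x^2+y^2),\qquad h_1+2h_2=1,\qquad g^{(m)}=g\,w_m .\tag{1.1}$$
Here $g\ge0$, and $(w_m)$ is a fixed nonzero sequence of finite support with $w_m\ge0$ and $w_1=0$. By Euler's relation, the normalization of $h_1+2h_2$ costs no generality. For $w_m=\delta_{m,2}$ we get the model of [1] with weights $(ug,uh_1,uh_2)$.

• **Phase diagram theorem.** *Assume (1.1) with $h_1>0$, and let $\kappa=h_1/h_2\in(0,\infty]$. The model is well-defined exactly for $u\le u_c(g)$, where $0<u_c(g)\le1/4$, and it is subcritical for $u<u_c(g)$. There is a threshold $n_c(\kappa)\in(1,2]$, independent of $(w_m)$, such that the following holds at $u=u_c(g)$.*

*(i) If $n\le n_c$, there is $g^*\in[0,\infty)$ such that the model is dense for $g<g^*$, dilute for $g=g^*$ and generic for $g>g^*$. The function $u_c$ is affine on $[0,g^*]$. We have $g^*>0$ if $n<n_c$, and $g^*=0$ if $n=n_c<2$.*

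*(ii) If $n>n_c$ and $\kappa\le2$, the model is generic for all $g\ge0$.*

*(iii) If $n>n_c$ and $\kappa>2$, there is $g^*\in(0,\infty)$ such that the model is subcritical for $g<g^*$ and generic for $g\ge g^*$. The expected number of vertices is infinite exactly when $g\le g^*$.*

*(iv) The function $n_c$ is non-decreasing and tends to $1$ as $\kappa\to0$. It equals $2$ if and only if $\kappa\ge\kappa_c$, for a constant $\kappa_c\in[1/5,1/2]$.*

The conjectured diagram thus holds for all $0<n<2$ if and only if $h_1/h_2\ge\kappa_c$. Both $n_c$ and $g^*$ are expressed through one explicit series with non-negative coefficients, see (4.1), (5.1) and (5.3).

Section 2 recalls the gasket decomposition. Section 3 proves the classification by a local study of the resolvent. Section 4 introduces pointed maps and derives an exact criticality identity, which replaces the missing solution of the model. Section 5 deduces the phase diagram, and Section 6 concludes. A comparison between different values of $\kappa$ is proved in Appendix A.

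## 2. The gasket decomposition: reminders

Inequalities between sequences are meant termwise, and $c$ denotes a positive constant that may change from line to line.

### 2.1. Bipartite maps

Let $\mathcal F_p$ count bipartite maps without loops and with a boundary of length $2p$. The weights are $u$ per vertex and $g_k\ge0$ per inner face of degree $2k$. Put
$$\phi_p(r)=\binom{2p}{p}r^p,\qquad\psi_p=p\,\phi_p,\qquad U(r)=r-\frac12\sum_{k\ge1}g_k\phi_k(r),\qquad f=U'.$$
We use the following standard facts ([1, Section 3], [13, Chapter 3]). The $\mathcal F_p$ are finite if and only if $U(r)=u$ has a positive solution. If $R$ is the smallest one, then
$$\partial_u\mathcal F_p=\phi_p(R),\qquad\mathcal F_p=\int_0^R\phi_p(r)f(r)\,dr.\tag{2.1}$$
On $[0,R]$, the function $f$ is non-increasing and concave, with $f(0)>0$ and $f(R)\ge0$. With $\gamma=2\sqrt R$, this gives
$$f(r)\ge f(0)(1-r/R),\qquad c\,\gamma^{2p}(p+1)^{-5/2}\le\mathcal F_p\le u\,\phi_p(R).\tag{2.2}$$

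Integrating the first relation of (2.1) in $u$ and differentiating in $g_k$ gives
$$2k\,\partial_{g_k}\mathcal F_p=C_{p,k}(R):=\int_0^R\psi_p\psi_k\frac{dr}{r}=\frac{pk}{p+k}\,\phi_p(R)\phi_k(R).\tag{2.3}$$
We set $C_{p,k}=0$ if $pk=0$.

The series $\mathcal F_p$ has non-negative coefficients. So if $\hat u\ge u$ and $\hat g_k\ge g_k$ are larger weights with root $\hat R$, then
$$\hat{\mathcal F}_p-\mathcal F_p\le(\hat u-u)\,\phi_p(\hat R)+\sum_kC_{p,k}(\hat R)\,\frac{\hat g_k-g_k}{2k}.\tag{2.4}$$

### 2.2. The fixed point condition

Let $\mathcal A=-\log(1-P)$, and let $a_{k,l}=a_{l,k}$ be its coefficient of $x^{2k}y^{2l}$. Rooted rings with sides $2k$ and $2l$ have total weight $A_{k,l}=2k\,a_{k,l}$ [1, Appendix A]. The gasket decomposition [1, Sections 2.2 and 7.3] states that
$$F_p=\mathcal F_p\quad\text{for the weights}\quad g_k=g^{(k)}+n(AF)_k.\tag{2.5}$$
From now on, $U$, $f$, $R$ and $\gamma$ refer to these weights.

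Iterating (2.5) from the zero sequence counts configurations of increasing nesting depth. This proves the following.

• **Minimality property.** *If $v\ge0$ and the weights $g^{(k)}+n(Av)_k$ give $\mathcal F\le v$, then the model is well-defined and $F\le v$.*

## 3. Possible critical behaviors

We now prove the classification theorem.

### 3.1. Position of the cut

Since $U(R)$ is finite, so is $\sum A_{k,l}\phi_k(R)F_l$. By (2.2) and symmetry, the series
$$\sum_{k,l}a_{k,l}x^{2k+2l}=\sum_{j\ge1}\frac{P(x,x)^j+P(x,-x)^j}{2j}$$
converges for $0<x<\gamma$. Its terms are non-negative, and the even values of $j$ force $P(x,x)<1$. Hence $P(\gamma,\gamma)\le1$.

Suppose that $P(\gamma,\gamma)<1$. Then $P(x,\gamma)<1$ for some $x>\gamma$. By (2.5) and $F_l\le u\gamma^{2l}$, the function $U$ is analytic beyond $R$. If $f(R)>0$, Laplace's method in (2.1) gives the subcritical asymptotics. If $f(R)=0$, then $f'(R)<0$ by (2.2), and we get the generic asymptotics.

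In the rest of this Section, we assume $P(\gamma,\gamma)=1$.

### 3.2. A local equation for the resolvent

By (2.1), the resolvent $W(x)=\sum F_px^{-2p-1}$ is
$$W(x)=\int_0^R\frac{f(r)\,dr}{\sqrt{x^2-4r}}=\int_{-\gamma}^{\gamma}\frac{\rho(y)\,dy}{x-y},\qquad\rho(y)=\frac1\pi\int_{y^2/4}^R\frac{f(r)\,dr}{\sqrt{4r-y^2}}\ge0 .$$
Thus $F_p=\int y^{2p}\rho(y)\,dy$. Near $\gamma$, the function $W$ is bounded and has continuous boundary values on each side of the cut. For $0<x<\gamma$, termwise integration of $f$ and (2.5) give
$$W(x+i0)+W(x-i0)=2\int_0^{x^2/4}\frac{f(r)\,dr}{\sqrt{x^2-4r}}=x-\sum_mg^{(m)}x^{2m-1}-n\int\partial_x\mathcal A(x,y)\rho(y)\,dy .$$

Define $s(x)$ near $\gamma$ by $P(x,s(x))=1$ and $s(\gamma)=\gamma$. Since $P$ is symmetric, $s$ is an analytic involution with $s'(\gamma)=-1$. Near $(\gamma,\gamma)$, the function $\partial_x\mathcal A$ equals $-s'(x)/(s(x)-y)$ plus an analytic function.

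The only other possible zero of $1-P(\gamma,y)$ on the cut is $y=-\gamma$. It occurs exactly when $d=2$, and then contributes equally by parity. Therefore
$$W(x+i0)+W(x-i0)-dn\,s'(x)W(s(x))$$
extends analytically to a neighborhood of $\gamma$.

Take the local coordinate $t=x-s(x)$, in which $s$ becomes $t\mapsto-t$. Set $\Omega(t)=W(x(t))\,x'(t)$. For small $t<0$ we obtain
$$\Omega(t+i0)+\Omega(t-i0)+dn\,\Omega(-t)=\eta(t),\tag{3.1}$$
where $\eta$ is analytic at $0$. The form of this equation is familiar from [3,4]. Here it holds only locally, which will be enough.

### 3.3. The exponents

Let $\omega(\zeta)=\Omega(e^\zeta)$ for $|\mathrm{Im}\,\zeta|\le\pi$ and $\mathrm{Re}\,\zeta<\zeta_0$, with $\zeta_0$ sufficiently negative. For real $\zeta$, equation (3.1) reads
$$\omega(\zeta+i\pi)+\omega(\zeta-i\pi)+dn\,\omega(\zeta)=\eta(-e^\zeta).$$
By Morera's theorem, this relation continues $\omega$ holomorphically to the half-plane $\mathrm{Re}\,\zeta<\zeta_0$. The continuation is bounded on each horizontal half-strip.

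Let $S$ be the shift $\zeta\mapsto\zeta+i\pi$, and let $\sigma=(S^{-1}\omega-S\omega)/(2\pi i)$. The right-hand side above is $2\pi i$-periodic, so
$$(S^2+dn\,S+1)\sigma=0 .$$
For real $\zeta$ and $t=-e^\zeta$, we have $\sigma(\zeta)=\rho(x(t))\,x'(t)\ge0$.

Suppose $dn\ne2$, and take $b$ purely imaginary if $dn>2$. The roots $e^{i\pi(1\mp b)}$ of the quadratic polynomial are distinct. Hence
$$\sigma=e^{(1-b)\zeta}\,\Pi_-(e^{2\zeta})+e^{(1+b)\zeta}\,\Pi_+(e^{2\zeta}),$$
with $\Pi_\pm$ holomorphic in a punctured disc. Each summand is a linear combination of $\sigma$ and $S\sigma$, so it is bounded on half-strips. Since $\mathrm{Re}(1\pm b)<2$, the functions $\Pi_\pm$ are holomorphic at $0$. We get
$$\rho\,x'=c_-|t|^{1-b}+c_+|t|^{1+b}+O(|t|^{5/2}).\tag{3.2}$$

If $dn=2$, the root is double and $\sigma=e^\zeta\big(\Pi_+(e^{2\zeta})-\zeta\,\Pi_-(e^{2\zeta})\big)$. Applying the same argument first to $(S+1)\sigma$ gives
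$$\rho\,x'=c_-|t|\log(1/|t|)+c_+|t|+O(|t|^{5/2}).\tag{3.3}$$

In both cases $(c_-,c_+)\ne(0,0)$. Otherwise we would have $F_p=O(\gamma^{2p}p^{-7/2})$, contradicting (2.2).

If $dn>2$, then $c_+=\overline{c_-}$ and (3.2) changes sign infinitely often, which is impossible. So $dn\le2$, and the first nonzero coefficient is positive. Laplace's method gives the dense asymptotics if $c_-\neq0$, and the dilute asymptotics otherwise. This proves the theorem.

Note that $f(R)=0$ in both cases, since $f(R)>0$ would give the exponent $3/2$.

## 4. Pointed maps and the criticality identity

We now assume (1.1), allowing $h_1=0$ until further notice. Put
$$\Delta=h_1^2-4h_2^2=1-4h_2=h_1-2h_2 .$$
Since $P(\gamma,\gamma)=4R$, we have $R\le1/4$, with equality exactly in the dense and dilute phases.

### 4.1. The pointed series

For $0<R\le1/4$, define the matrix $T=T_R=n\,C(R)\,a$ and
$$\Phi(R)=\sum_{j\ge0}T^j\phi(R),\qquad D(R)=1+n\langle\psi(R),a\,\Phi(R)\rangle,\tag{4.1}$$
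where $\langle v,v'\rangle=\sum_{p\ge0}v_pv'_p$. Expansions of this kind, over the loops surrounding a marked vertex, appear in [7,8].

We have $\Phi_0=1$. Each $\Phi_p$ is a power series in $R,n,h_1,h_2$ with non-negative coefficients, and it does not involve the $g^{(m)}$. Moreover, $\Phi\le v$ whenever $v\ge0$ and $\phi+Tv\le v$.

For $p\ge1$,
$$\frac{\phi_{p+1}}{\phi_p}\,\Phi_p\le\Phi_{p+1}\le\frac{\psi_{p+1}}{\psi_p}\,\Phi_p,\tag{4.2}$$
because $\phi$ and every column of $C$ satisfy these bounds. So the $\Phi_p$ with $p\ge1$ are all finite or all infinite.

We also have $C_{p,k}\le\phi_p\psi_k$, and $\langle\psi,a\psi\rangle<\infty$ for $R<1/4$. Together with (4.2), this gives
$$\Phi\le D\,\phi,\qquad D\le c\,(1+\Phi_1),\tag{4.3}$$
with $c$ uniform for $R$ bounded away from $1/4$.

Let $R_\dagger=\sup\{R\le1/4:\Phi_1(R)<\infty\}$.

• **Blow-up property.** *If $R_\dagger<1/4$, then $\Phi_1(R)\to\infty$ as $R\uparrow R_\dagger$.*

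Indeed, fix $z\in(4R_\dagger,1)$ and use the norm $\sup_p|v_p|z^{-p}$. For complex $|R|<z/4$, the sum $\sum_{p,l}|T_{p,l}|z^{l-p}$ converges locally uniformly. So $T_R$ is a holomorphic family of compact operators with $T_0=0$.

By the analytic Fredholm theorem, $(1-T_R)^{-1}\phi(R)$ is meromorphic in this disc. It equals $\Phi(R)$ near $0$, so $R_\dagger>0$. By Pringsheim's theorem, $R_\dagger$ is a singularity of $\Phi_1$, hence a pole.

### 4.2. Increasing the vertex weight

All inner faces have bounded degree at least $4$. A configuration with $N$ vertices therefore has $O(N)$ edges, and the model is well-defined for small $u$. Let $u_c$ be the supremum of such $u$. Since $u\le R\le1/4$, the bound (2.2) and monotone convergence show that the model is well-defined at $u_c\le1/4$.

By (2.1), $2R(u)$ counts configurations with $p=1$ and a marked vertex in the gasket. So $R(u)$ is continuous and strictly increasing on $[0,u_c]$. Write $R_c=R(u_c)$.

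Sorting pointed configurations by the number of loops around the marked vertex gives, by (2.1) and (2.3),
$$\partial_uF_p=\Phi_p(R(u)).\tag{4.4}$$
The left-hand side is finite for $u<u_c$, hence $R_c\le R_\dagger$.

The weights $g_k$ increase with $u$. Writing $f_u$ for $f$ at vertex weight $u$, we deduce from (2.2) that
$$f_u(R(u))\ge f_{u_c}(R(u))\ge c\,(R_c-R(u)).\tag{4.5}$$
The model is thus subcritical for $u<u_c$. By monotone convergence, $f_u(R(u))\to f_{u_c}(R_c)$ as $u\uparrow u_c$.

• **Uniqueness property.** *Let $v\ge0$ solve (2.5), with a root $R$ such that $\Phi(R)<\infty$. Then $v=F$.*

Indeed, $v\ge F$ by minimality, and (2.4) gives $v-F\le T_R(v-F)$. Since $v\le u\phi(R)$, we obtain $v-F\le u\,T_R^j\phi(R)$. This tends to $0$ as $j\to\infty$.

• **Continuation property.** *If $R_c<R_\dagger$, then $f_{u_c}(R_c)=0$.*

Suppose not. At $u_c$, the function $U$ is analytic beyond $R_c$, so $U(R')>u_c$ for some $R'\in(R_c,R_\dagger)$. Put
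$$v=F+\varepsilon\,\Phi(R'),\qquad\hat u=u_c+\varepsilon,\qquad\hat g_k=g^{(k)}+n(Av)_k .$$
Then $\hat U(R')=U(R')-\varepsilon(D(R')-1)$, which exceeds $\hat u$ for small $\varepsilon$. So $\hat R$ exists and is at most $R'$. By (2.4),
$$\hat{\mathcal F}\le F+\varepsilon\big(\phi(R')+T_{R'}\Phi(R')\big)=v .$$
By minimality, the model is well-defined at $\hat u>u_c$, a contradiction.

### 4.3. The criticality identity

The special feature of squares is a symmetry under the operator
$$\mathcal D=\Big(h_2+\frac\Delta4x^2\Big)\partial_x^2+\frac\Delta4x\,\partial_x,\qquad\mathcal Dx^{2k}=2k(2k-1)h_2\,x^{2k-2}+\Delta k^2x^{2k}.$$
With $Q=1-P$, we have $h_2+\frac\Delta4x^2=\frac14Q_y^2+h_2Q$ and $\Delta x=2h_2Q_x-h_1Q_y$. It follows that
$$\mathcal D_x\mathcal A=\frac{Q_x^2Q_y^2}{4Q^2}+\frac{2h_2(Q_x^2+Q_y^2)+h_1Q_xQ_y}{4Q}+2h_2^2=\mathcal D_y\mathcal A.\tag{4.6}$$
Commutation relations of this type are classical for convolution equations on an interval [14].

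Let $V(x)=x^2/2-\sum_mg^{(m)}x^{2m}/(2m)$, and write $\mathcal DV=\sum e_kx^{2k}$. Define $J(R)=\langle e,\Phi(R)\rangle$. Explicitly, $J=\alpha-g\beta$, where
$$\alpha=h_2+\frac\Delta2\Phi_1,\qquad\beta=\sum_mw_m\Big((2m-1)h_2\Phi_{m-1}+\frac m2\Delta\Phi_m\Big).\tag{4.7}$$
We also introduce
$$Y_p=\int(\mathcal Dx^{2p})\,\rho(x)\,dx=2p(2p-1)h_2F_{p-1}+\Delta p^2F_p,\qquad\chi=\sum_{j\ge0}T^j\psi .$$

• **Criticality identity.** *Let $u\le u_c$ and $R=R(u)<R_\dagger$. Then*
$$(h_2+\Delta R)\,D(R)\,f(R)=J(R).\tag{4.8}$$
*Moreover, with $c$ depending only on $e$,*
$$\big|Y-J\chi/D\big|\le c\,\Phi,\qquad0\le\chi/D\le\psi.\tag{4.9}$$

Note that $h_2+\Delta R=h_2(1-4R)+R$ is positive.

To prove these statements, associate with an even series $E=\sum E_kx^{2k}$ the series $\overline E(r)=\sum E_k\phi_k(r)$. Let $\delta=r\partial_r$. Since $2k(2k-1)\phi_{k-1}=k^2\phi_k/r$, we have
$$\overline{\mathcal DE}=(h_2/r+\Delta)\,\delta^2\overline E.\tag{4.10}$$

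Take $E=V-n\int\mathcal A(\cdot,y)\rho(y)\,dy$. By (2.5), $E_k=(\delta_{k,1}-g_k)/(2k)$ for $k\ge1$, so $\delta^2\overline E=rf$. By (4.6), the coefficients of $\mathcal DE$ are $e-naY$. Hence
$$\tilde f(r):=(h_2+\Delta r)f(r)=\langle e-naY,\phi(r)\rangle.\tag{4.11}$$

On the other hand, (2.1), (4.10) and an integration by parts give
$$Y_p=\int_0^R\tilde f\;\delta^2\phi_p\,\frac{dr}r=\tilde f(R)\psi_p(R)-\int_0^R(\delta\tilde f)\,\psi_p\,\frac{dr}r .$$
By (4.11) and (2.3), this says
$$Y=\tilde f(R)\,\psi-Ce+TY .$$
The classification gives $|Y|\le c\psi$. Since $T\psi\le c\phi$, we have $T^jY\to0$. Therefore
$$Y=\tilde f(R)\,\chi-\sum_{j\ge0}T^jCe.\tag{4.12}$$

The matrices $a$ and $C$ are symmetric, so $\langle\phi,aT^jv\rangle=\langle T^j\phi,av\rangle$. Inserting (4.12) into (4.11) at $r=R$ gives
$$\tilde f(R)=\langle e,\phi\rangle-\tilde f(R)(D-1)+\langle e,T\Phi\rangle .$$
As $\phi+T\Phi=\Phi$, this is (4.8).

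The first bound in (4.9) follows from (4.12) and $|Ce|\le c\phi$. For the second, $C_{p,k}\le\psi_p\phi_k$ gives
$$\chi_p\le\psi_p\big(1+n\langle\phi,a\chi\rangle\big)=\psi_p\big(1+n\langle\Phi,a\psi\rangle\big)=D\psi_p .$$

## 5. The phase diagram

### 5.1. Locating the critical point

We first check that $\beta>0$ on $(0,R_\dagger)$. This is clear if $\Delta\ge0$. If $\Delta<0$, then (4.2) gives $\frac m2\Phi_m\le2R(2m-1)\Phi_{m-1}$ for $m\ge2$. Each bracket in (4.7) is then at least
$$(2m-1)\,\Phi_{m-1}\,\big(h_2(1-4R)+2Rh_1\big)>0 .$$
The same bound applies at $R=1/4$ when $h_1>0$ and $\Phi(1/4)<\infty$.

The ratio $q=\alpha/\beta$ is analytic on $(0,R_\dagger)$. It has a pole at $0$ with positive leading coefficient.

By (4.5) and (4.8), $J>0$ on $(0,R_c)$. By the continuation property, $J(R_c)=0$ if $R_c<R_\dagger$. So *$R_c$ is the first solution of $q(R)=g$ in $(0,R_\dagger)$, or $R_\dagger$ if there is none.*

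When $R_c<R_\dagger$, the model is generic. In that case (4.5) and (4.8) give $J(R)\ge c(R_c-R)$ just below $R_c$, hence $q'(R_c)<0$. This leaves two cases.

**(A)** The function $\alpha$ vanishes somewhere in $(0,R_\dagger)$. Then the model at $u_c$ is generic for every $g\ge0$.

**(B)** The function $\alpha$ is positive on $(0,R_\dagger)$. Then $q'<0$ throughout, since a first zero $R_1$ of $q'$ would equal $R_c$ for $g=q(R_1)$. Set
$$g^*=\lim_{R\uparrow R_\dagger}\alpha(R)/\beta(R)\in[0,\infty).\tag{5.1}$$
For $g>g^*$, the model is generic and $R_c<R_\dagger$. For $g\le g^*$, we have $R_c=R_\dagger$.

### 5.2. The threshold

Call $n$ *allowed* if
$$\Phi(1/4)<\infty\quad\text{and}\quad\alpha(1/4)\ge0.\tag{5.2}$$
Then $R_\dagger=1/4$. We are in case (B), because $\alpha$ is strictly decreasing when $\Delta<0$. At $g=0$ we get $R_c=1/4$, so the classification implies $dn\le2$.

Assume now that $h_1>0$, and take $R=1/4$ in this subsection. Put
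$$\lambda=\frac{h_2^2}{(1-h_2)^2}<1,\qquad L(z)=(1-z)^{-1/2}-1,$$
and let $\mathbf 1$ be the constant sequence. The factorization $Q(x,1)Q(x,-1)=(1-h_2)^2(1-x^2)(1-\lambda x^2)$ and the formula $Q(x,0)=1-h_2x^2$ give
$$(A\mathbf 1)_k=1+\lambda^k,\qquad A_{k,0}=2h_2^k\qquad(k\ge1).$$
For $p\ge1$, we have
$$(Tv)_p=\frac n2\,\phi_p\sum_{k\ge1}\frac{p\,\phi_k}{p+k}(Av)_k,\qquad\sum_{k\ge1}\frac{p\,\phi_k}{p+k}z^k=\int_0^1pt^{p-1}L(zt)\,dt .$$
At $z=1$, the last integral equals $1/\phi_p-1$. This identity underlies the solution $\Phi=\mathbf 1$ of the rigid model at $n=2$ in [8]. We use it to build two upper bounds.

*Every $n\le2/(1+\lambda)$ is allowed.* Here $nA\mathbf 1\le2$, so $\phi+T\mathbf 1\le\mathbf 1$ and $\Phi_1\le1$. When $\Delta<0$, this gives $\alpha\ge h_1/2>0$.

*If $\kappa\ge1/2$, every $n\le2$ is allowed.* It suffices to treat $n=2$. Here $h_2\le2/5$ and $\lambda\le\frac{10}9h_2$. Take $v_0=1$ and $v_p=13/10$ for $p\ge1$. Then, for $p\ge1$,
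$$\phi_p+(Tv)_p-v_p=\frac{\phi_p}{10}\int_0^1pt^{p-1}\big(13L(\lambda t)-6L(h_2t)-3\big)\,dt .$$
The function $13L(\frac{10}9z)-6L(z)$ is increasing. The bracket is therefore at most $13L(4/9)-6L(2/5)-3<-0.3$. Thus $\Phi_1\le13/10$. When $\Delta<0$, this gives $\alpha\ge\frac{13}{20}-\frac85h_2>0$.

For $\Delta\ge0$, that is $\kappa\ge2$, the allowed set is thus $(0,2]$, and we put $n_c=2$. For $\Delta<0$, the series $\Phi_1(1/4)$ is strictly increasing and left-continuous in $n$. The allowed set is then $(0,n_c]$, where
$$n_c=\max\Big\{n:\ \Phi_1(1/4)\le\frac{2h_2}{2h_2-h_1}\Big\}\in\Big[\frac2{1+\lambda},\,2\Big].\tag{5.3}$$
In both cases, $\alpha(1/4)>0$ for $n<n_c$, so $g^*>0$.

• **Boundedness property.** *If $n\le n_c$, the sequence $\Phi(1/4)$ is bounded.*

Choose $k_0$ with $\sum_{k>k_0}\lambda^k\le1/2$. Let $B=2+2\sum_{1\le k\le k_0}(A\Phi)_k$, which is finite since $\Phi_1$ is. If $0\le v\le\Phi$ and $v\le B\mathbf 1$, then for $p\ge1$,
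$$\phi_p+(Tv)_p\le\phi_p\Big(1+\sum_{1\le k\le k_0}(A\Phi)_k+\frac B2\Big)+B(1-\phi_p)=B .$$
By induction, all partial sums of (4.1) are bounded by $B$, which proves the claim.

Finally, let $n=n_c<2$. We have $T\mathbf 1\le\frac n2\mathbf 1+c\phi$. With the same $c$, the bounded sequence $v=\mathbf 1+c\Phi$ satisfies
$$Tv\le\tfrac n2\mathbf 1+c\Phi\le(1-\varepsilon)v$$
for some $\varepsilon>0$. Hence $\Phi_1(1/4)$, as a power series in $n$, converges beyond $n_c$. By continuity, $\alpha(1/4)=0$ at $n_c$, so $g^*=0$.

### 5.3. The dense line and the dilute point

Let $n\le n_c$. For $g\le g^*$ we have $R_c=1/4$, so the model at $u_c$ is dense or dilute. There $\gamma=1$, and the classification gives
$$Y_p\sim(4h_2+\Delta)\,p^2F_p=p^2F_p .$$

At $g=g^*$ we have $J(1/4)=0$. Letting $u\uparrow u_c$ in (4.9) gives $|Y|\le c\,\Phi(1/4)$. By the boundedness property, $F_p=O(p^{-2})$. The point $g^*$ is therefore dilute.

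Suppose that $g^*>0$. Let $F^0$ and $F^1$ be the partition functions at $u_c$ for $g=0$ and $g=g^*$. For $t\ge0$, put
$$F^t=(1-t)F^0+tF^1 .$$
We claim that if all its entries are positive, then $F^t$ is the partition function for $g=tg^*$ and $u=F^t_0$, with $R=1/4$.

Indeed, at fixed $R=1/4$, the integral in (2.1) and the formula for $g_k$ in (2.5) are affine. The combined weights $g_k^t$ are non-negative, so $f^t$ is non-increasing and concave. Also $f^t(1/4)=0$ and $U^t(1/4)=F_0^t>0$. Hence $f^t>0$ on $[0,1/4)$, and $1/4$ is the smallest root. So $F^t$ solves (2.5), and the uniqueness property proves the claim.

For $t\le1$, the claim shows that $u_c(tg^*)=F_0^t$, which is affine in $t$.

If $F^0$ were dilute, we would have $F^1\ge cF^0$. Then $F^t$ would be positive for some $t>1$. This would give $R_c=1/4$ at some $g>g^*$, contrary to (B). So $F^0$ is dense, and so is $F^t$ for every $t\in[0,1)$. This proves (i).

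In the coordinates of [1], the affine relation describes an arc of parabola. As a check, take rigid loops on quadrangulations, where (5.1) reads $g^*=\Phi_1/(2\Phi_2)$. The explicit pointed series of [8] has $\Phi_2/\Phi_1=(b^2-2b+3)/3$, and we recover the dilute ratio found in [1, Section 6.2].

### 5.4. Above the threshold

Let $n>n_c$. If $\Delta<0$, then $\Phi_1(1/4)>2h_2/|\Delta|$, possibly with an infinite value. By monotone convergence or the blow-up property, $\alpha$ vanishes in $(0,R_\dagger)$. This is case (A).

If $\Delta\ge0$, then $n>2$ and we are in case (B). At $g=0$ we have $R_c=R_\dagger$, so the classification forces $R_\dagger<1/4$. As $R\uparrow R_\dagger$, we have $\Phi_1\to\infty$. By (4.2) and (4.3), both $\beta$ and $D$ are then comparable to $\Phi_1$. Hence $g^*>0$ if $\Delta>0$, and $g^*=0$ if $\Delta=0$.

For $g\le g^*$, the identity (4.8) gives
$$f_{u_c}(R_c)=\lim_{R\uparrow R_\dagger}\frac{(q-g)\,\beta}{(h_2+\Delta R)\,D}.$$
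This is positive for $g<g^*$ and zero for $g=g^*$. By (4.4), the expected number of vertices is $u_c\Phi_p(R_c)/F_p$, which is infinite exactly when $R_c=R_\dagger$. This proves (ii) and (iii).

### 5.5. Dependence on the ratio

At $h_1=0$ we have $d=2$, so no $n>1$ is allowed. For such $n$, this means $\Phi_1(1/4)>1=2h_2/|\Delta|$. As a series with non-negative coefficients, $\Phi_1(1/4)$ is lower semicontinuous in $(h_1,h_2)$. So $n$ is not allowed for small $\kappa$ either. Hence $n_c\to1$ as $\kappa\to0$.

The next statement is proved in Appendix A.

• **Comparison property.** *Let $0<\kappa_0<\kappa<2$. If $n\ge1$ is allowed for $\kappa_0$, then it is allowed for $\kappa$, with $\alpha(1/4)>0$.*

It follows that $n_c$ is non-decreasing. By lower semicontinuity, the set where $n_c=2$ is a closed interval $[\kappa_c,\infty]$, with $0<\kappa_c\le1/2$. For $\kappa>\kappa_c$, we have $g^*>0$ even at $n=2$.

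It remains to prove that $\kappa_c\ge1/5$. Take $\kappa>\kappa_c$, $n=2$ and $g=0$. The model at $u_c$ is dense, so $Y_p$ grows like $\log p$.

By (4.9), $\chi/D$ has a pointwise subsequential limit $Z\ge0$ as $R\uparrow1/4$, and $Z_p\to\infty$. Since $\chi\ge T\chi$, Fatou's lemma gives $Z\ge TZ$ at $R=1/4$. For each $\varepsilon>0$ we have $\mathbf 1\le\varepsilon Z+c_\varepsilon\phi$. It follows that $T^j\mathbf 1\to0$ pointwise.

Iterating the inequality $\mathbf 1\le\phi+T\mathbf 1$ now yields $\Phi\ge\mathbf 1$. Therefore
$$\Phi_1(1/4)\ge\phi_1+(T\mathbf 1)_1=\frac12+\frac1{1+\sqrt{1-\lambda}} .$$
At $\kappa=1/5$ we have $\lambda=25/36$, and the right-hand side exceeds $1.14$. But (5.3) requires $\Phi_1(1/4)\le10/9$. So $\kappa_c\ge1/5$, and (iv) is proved.

## 6. Conclusion

The exponents predicted in [1] are the only possible ones, for all symmetric weights of bounded degree. Whether the dense and dilute exponents occur is a separate question. For loops on squares, it is decided by the sign of $h_2+\frac12(h_1^2-4h_2^2)\Phi_1(1/4)$, together with the finiteness of $\Phi_1(1/4)$.

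In particular, the isotropic model $h_1=h_2$ has the predicted diagram for all $0<n\le2$. When turns dominate, the obstruction present at $h_1=0$ for $n>1$ persists for small positive $h_1$.

We have not found closed forms for $n_c$ or $\kappa_c$. We have not treated non-symmetric weights. For loops visiting larger faces, we have proved the classification but not the phase diagram, since our argument uses the symmetry (4.6).

## Appendix A. Proof of the comparison property

**An integral equation.** Let $E=\sum E_kx^{2k}$ converge beyond $\gamma=2\sqrt R$. Consider even signed measures $\nu$ on $[-\gamma,\gamma]$, of mass $1$ and with bounded density with respect to the arcsine law. Exactly one of them makes
$$\int\log|x^2-y^2|\,\nu(dy)+E(x)$$
constant on $[-\gamma,\gamma]$, and its even moments are $\phi(R)+C(R)E$.

Indeed, put $x=\gamma\cos\xi$ and $y=\gamma\cos\xi'$. Then
$$\log|x-y|=\log(\gamma/2)-\sum_{j\ge1}\frac2j\cos j\xi\,\cos j\xi' .$$
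The condition therefore reads $\int\cos(2i\xi)\,d\nu=i\sum_kE_kR^k\binom{2k}{k+i}$ for $i\ge1$. The moments follow from the telescoping sum
$$2\sum_{i\ge1}i\binom{2p}{p+i}\binom{2k}{k+i}=\frac{pk}{p+k}\binom{2p}p\binom{2k}k .$$

Take $R<R_\dagger$ and $E_k=n(a\Phi)_k$. We obtain a measure $\nu$ with moments $\Phi(R)$, for which $\int\mathcal K(x,y)\,\nu(dy)$ is constant on $[-\gamma,\gamma]$. Here
$$\mathcal K(x,y)=\log|x^2-y^2|+n\sum_{k,l}a_{k,l}x^{2k}y^{2l}.$$

**A change of variable.** Write $\kappa=2\cos\theta$ and $\kappa_0=2\cos\theta_0$, with $0<\theta<\theta_0<\pi/2$. Quantities for $\kappa_0$ carry an index $0$. Since $2h_2/|\Delta|=1/(2\sin^2(\theta/2))$, condition (5.2) reads
$$\sin^2(\theta/2)\,\Phi_1(1/4)\le1/2 .$$

Set $x=\sin(\theta z_1)/\sin(\theta/2)$ and $y=\sin(\theta z_2)/\sin(\theta/2)$, with $|z_i|<1/2$. Similar substitutions are used for the six-vertex model [15]. Up to a constant factor,
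$$1-P(x,y)=\big(\cos\theta+\cos\theta(z_1-z_2)\big)\big(\cos\theta(z_1+z_2)-\cos\theta\big).$$
Hence, up to an additive constant,
$$\mathcal K=\sum_\pm\big(\log|\sin\theta(z_1\pm z_2)|+H_\theta(z_1\pm z_2)\big),\qquad H_\theta(s)=-\frac n2\log\big(\sin\theta(1+s)\,\sin\theta(1-s)\big).$$

Let $x_0,y_0$ be defined from the same $z_1,z_2$ using $\theta_0$. Put $\ell(s)=\log(\sin\theta s/\sin\theta_0s)$. Then
$$\mathcal K=\log|x_0^2-y_0^2|+\sum_\pm(H_\theta+\ell)(z_1\pm z_2)+\mathrm{const}=\log|x_0^2-y_0^2|+n\sum_{k,l}\tilde a_{k,l}\,x_0^{2k}y_0^{2l},$$
which defines $\tilde a$.

By the product formula for the sine, $\ell$ and $H_\theta$ have non-negative Taylor coefficients apart from their constant terms. For $n\ge1$, the same holds for
$$H_{\theta_0}-H_\theta-\ell=\frac n2\big(\ell(1+s)+\ell(1-s)\big)-\ell(s).$$
The polynomials $\sum_\pm(z_1\pm z_2)^{2j}$ have non-negative coefficients. So does $z_1$ as a series in $x_0$. We conclude that
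$$0\le\tilde a_{k,l}\le a^0_{k,l}\qquad\text{for }(k,l)\ne(0,0).$$

**Comparing the moments.** The image of $\nu$ under $x\mapsto x_0$ is supported on $[-2\sqrt{R_0},2\sqrt{R_0}]$ for some $R_0<1/4$. It still has a bounded density with respect to the arcsine law. By the first step, its moments $\tilde\Phi$ satisfy
$$\tilde\Phi=\phi(R_0)+nC(R_0)\,\tilde a\,\tilde\Phi,\qquad\text{hence}\qquad|\tilde\Phi|\le\phi(R_0)+T^0_{R_0}|\tilde\Phi| .$$
Since $|\tilde\Phi_p|\le c(4R_0)^p$, we have $T^0_{R_0}|\tilde\Phi|\le c\,\phi(R_0)$. Iterating, and then using (4.2), we obtain
$$|\tilde\Phi_j|\le\Phi^0_j(R_0)\le\Phi^0_j(1/4)\le j\,\Phi^0_1(1/4)\qquad(j\ge1).$$

Let $\mu=\theta/\theta_0\in(0,1)$. The identity $\cos(2\mu\arcsin s)={}_2F_1(\mu,-\mu;\frac12;s^2)$ shows that
$$\sin^2(\theta z_1)=\sum_{j\ge1}c_jx_0^{2j}\qquad\text{with }c_j\ge0 .$$
Differentiating with respect to $x_0^2$ at $x_0=1$ gives
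$$\sum_jj\,c_j=\sin^2(\theta_0/2)\,\frac{\theta\sin\theta}{\theta_0\sin\theta_0}.$$
Since $n$ is allowed for $\kappa_0$, we get, for every $R<R_\dagger$,
$$\sin^2(\theta/2)\,\Phi_1(R)=\sum_jc_j\tilde\Phi_j\le\frac{\theta\sin\theta}{2\,\theta_0\sin\theta_0}<\frac12 .$$
The bound does not depend on $R$. By the blow-up property, $R_\dagger=1/4$. By monotone convergence, the bound also holds at $R=1/4$. This proves the comparison property.
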